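\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{ex}{\begin{exa}}{\hfill$\lozenge$\end{exa}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dG}{G^\vee}
\newcommand{\pot}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ds}{\dot{s}}
\newcommand{\bs}{\bar{s}}
\newcommand{\dw}{\dot{w}}
\newcommand{\bw}{\bar{w}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[A short proof of the cominuscule Laurent polynomial potential]{A short proof of the Laurent polynomial potential for cominuscule homogeneous spaces}
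\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short, type-independent proof of Spacek's Laurent polynomial expression for Rietsch's Landau-Ginzburg model of a cominuscule homogeneous space. The proof consists of one inclusion of Bruhat cells and the expansion of one vector, obtained by iterating a two-term identity for $\SL_2$. It uses only textbook facts on algebraic groups. In particular, it needs neither the formula for the potential in generalized minors nor the structure theory of minuscule representations, and there are no signs to track.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X=G/P$ be a projective homogeneous space for a simple, simply-connected complex algebraic group $G$. Rietsch \cite{Rie08} associates to $X$ a Landau-Ginzburg model, consisting of a subvariety of the Langlands dual group $\dG$ and a potential on it. This model was made explicit for Grassmannians, quadrics and Lagrangian Grassmannians in \cite{MR20,PR18,PRW16,PR13}. Spacek then proved in \cite{Spa19}, Theorem 5.7, that for every cominuscule $X$ the potential restricts on a torus to
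\begin{equation}\label{eq:intro}
\sum_{i=1}^{\ell}a_i+q\,\frac{\sum_{(i_j)\in\cI}a_{i_1}\cdots a_{i_{\ell'}}}{\prod_{i=1}^{\ell}a_i}.
\end{equation}
The coordinates $a_i$ correspond to the $\ell=\dim X$ letters of a reduced word for the longest minimal coset representative $w^P$, and $\cI$ lists the reduced subwords whose product is a certain element $w'$. The precise statement is Theorem \ref{thm:main} below. Our purpose is to prove it more simply.

A point of the torus has the form $u_+t\bw_Pu_-$, where $u_-$ is an explicit product of one-parameter subgroups and $u_+$ is only determined implicitly. The problem is to find the simple-root coordinates of $u_+$. The proof in \cite{Spa19}, which develops the method of \cite{PR18}, writes the $i$-th coordinate as a quotient of generalized minors of the $i$-th fundamental representation (Lemma 6.5 there) and shows by a weight argument that all quotients but one vanish (Lemma 6.6). It invokes Green's structure theorem for minuscule representations \cite{Gre08} to compare the action of the Weyl group with that of the Chevalley generators (Theorem 4.2, Corollary 4.3 and Lemma 4.4). It then evaluates the remaining denominator and numerator, each with its sign (Lemmas 6.7 and 6.8).

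We replace these steps by two observations. First, the Bruhat decomposition places $u_+$ in the unipotent radical of the dual parabolic subgroup. This disposes of all coordinates but one, and also shows that the factorization is unique. Second, we let $u_-$ act on the \emph{dual} of the minuscule representation used in \cite{Spa19}, and we work with the Weyl group translates $v_w=\dw v$ of a lowest weight vector. For these vectors there is nothing to compare: each factor of $u_-$ either fixes $v_w$ or sends it to $v_w+a\,v_{s_iw}$. Expanding $u_-v_{w^P}$ by this rule produces the numerator and the denominator of \eqref{eq:intro} together, as two of the coefficients.

\begin{ex}
For $X=\Gr(2,4)$ we have $w^P=s_2s_1s_3s_2$. Abbreviating $v_{s_1s_2}$ to $v_{12}$, and so on, the rule gives
\[
u_-v_{2132}=v_{2132}+(a_1+a_4)v_{132}+a_1a_2v_{32}+a_1a_3v_{12}+a_1a_2a_3v_{2}+a_1a_2a_3a_4v.
\]
The quantum term is $q$ times the ratio of the coefficients of $v_{132}$ and $v$, namely $q(a_1+a_4)/(a_1a_2a_3a_4)$.
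\end{ex}

Both observations have precedents. The idea of reading off the quantum term in a minuscule representation comes from \cite{PR18,Spa19}. The factorization in Lemma \ref{lem:radical} is the one behind the twist map of Berenstein and Zelevinsky \cite{BZ97}, and it is applied to the potential in \cite{Chh15} (for full flag varieties) and in \cite{LT24}, section 6. Building on \cite{BK07}, the latter also expresses the quantum terms for any $G/P$ in generalized minors. This offers a second route to \eqref{eq:intro}, on which one expands the minors by the $\mathbf{i}$-trail formula of \cite{BZ01} and must then identify the trails. The expansion in Lemma \ref{lem:expansion} is in the spirit of the nilCoxeter algebra of Fomin and Stanley \cite{FS94}. Its coefficients appear as Pl\"ucker coordinates in the work of Spacek and Wang \cite{SW24}, which takes \eqref{eq:intro} as an input. Our contribution is the direct argument, which relies on none of these results.

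The article is organized as follows. Section \ref{sec:notation} fixes notation and lists the standard facts that we use. Sections \ref{sec:mirror} and \ref{sec:statement} recall Rietsch's potential and state the theorem. Section \ref{sec:proof} proves the theorem from two lemmas, which are proved in section \ref{sec:lemmas}. In section \ref{sec:nonmaximal} we note that the same argument covers some non-maximal parabolic subgroups.

\section{Conventions and notation}\label{sec:notation}

Let $G$ have rank $n$ and let $P=P_k$ be the maximal parabolic subgroup of the $k$-th vertex of the Dynkin diagram. All computations take place in the adjoint group $\dG$, so we omit from its subgroups, roots and generators the superscript $\vee$ that they carry in \cite{Spa19}.

Thus $B_\pm=TU_\pm$ are opposite Borel subgroups of $\dG$, and $\Phi=\Phi_+\cup\Phi_-$ is its root system, with simple roots $\alpha_1,\ldots,\alpha_n$. A root $\beta$ has root subgroup $U_\beta$ and coroot $h_\beta$. The Chevalley generators are $e_i,f_i,h_i$, and we put $x_i(a)=\exp(ae_i)$ and $y_i(a)=\exp(af_i)$. The homomorphism $e_i^*:U_+\to\C$ sends $x_i(a)$ to $a$ and vanishes on the other positive root subgroups. We define $f_i^*:U_-\to\C$ in the same way from $y_i(a)$.

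Let $\Phi_P$ be the set of roots not involving $\alpha_k$, and let $N\subset U_+$ be the subgroup generated by the $U_\beta$ with $\beta\in\Phi_+\setminus\Phi_P$. Let $\omega$ be the fundamental weight with $\omega(h_i)=\delta_{ik}$. The space $X$ is \emph{cominuscule} if $\omega$ is minuscule, that is, if
\begin{equation}\label{eq:cominuscule}
\omega(h_\beta)=1\quad\text{for all }\beta\in\Phi_+\setminus\Phi_P.
\end{equation}

The stabilizer of $\omega$ in the Weyl group $W$ is $W_P=\langle s_i\mid i\neq k\rangle$. We write $w_0$ and $w_P$ for the longest elements of $W$ and $W_P$, which are involutions, and $W^P$ for the set of minimal representatives of $W/W_P$. The coset $w_0W_P$ is represented by $w^P=w_0w_P$, and we fix any reduced expression
\[
w^P=s_{r_1}\cdots s_{r_\ell}.
\]
Put $\ds_i=x_i(1)y_i(-1)x_i(1)$ and $\bs_i=\ds_i^{-1}$. Let $\dw$ and $\bw$ be the products of the $\ds_i$ and of the $\bs_i$ along a reduced expression of $w$. These do not depend on the expression, because the $\ds_i$ satisfy the braid relations, both in $\dG$ and in its universal cover (\cite{Spr98}, section 9.3). In particular, $\bw_P^{-1}=\dw_P$.

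We use the following standard facts; see \cite{Hum90}, chapter 1, for the first two and \cite{Spr98}, chapter 8, for the next two.
\begin{itemize}
\item[\textbf{(i)}] We have $\ell(s_iw)<\ell(w)$ if and only if $w^{-1}\alpha_i\in\Phi_-$. The elements of $W^P$ map $\Phi_+\cap\Phi_P$ into $\Phi_+$. The element $w_P$ maps $\Phi_+\cap\Phi_P$ into $\Phi_-$ and permutes $\Phi_+\setminus\Phi_P$.
\item[\textbf{(ii)}] We have $\ell(w\sigma)=\ell(w)+\ell(\sigma)$ for $w\in W^P$ and $\sigma\in W_P$, and $\ell(w_0\sigma)=\ell(w_0)-\ell(\sigma)$ for all $\sigma\in W$.
\item[\textbf{(iii)}] The group $U_+$ is the product of its root subgroups in any order, and $U_+\cap B_-=\{1\}$.
\item[\textbf{(iv)}] The double cosets $B_+wB_+$ are disjoint, $y_i(a)\in B_+s_iB_+$ for $a\neq0$, and $B_+s_iB_+wB_+=B_+s_iwB_+$ if $\ell(s_iw)>\ell(w)$.
\item[\textbf{(v)}] Let $\xi$ be a vector in a finite-dimensional representation. If $e_i\xi=0$ and $h_i\xi=\xi$, then $y_i(a)\xi=\xi+a\,\bs_i\xi$. If $f_i\xi=0$ and $h_i\xi=-\xi$, then $e_i\xi=\ds_i\xi$.
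\end{itemize}
For \textbf{(v)}, note that a non-zero such $\xi$ is the first, respectively second, basis vector of a copy of the standard representation of $\SL_2$, on which $\bs_i$ acts as $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since $w^Pw^{-1}=w_0(ww_P)^{-1}$, fact \textbf{(ii)} gives
\begin{equation}\label{eq:length}
\ell(w^Pw^{-1})=\ell-\ell(w)\quad\text{for }w\in W^P.
\end{equation}

\section{The Lie-theoretic mirror model}\label{sec:mirror}

We recall the model of \cite{Rie08} in the form used in \cite{Spa19}. Let $T^P$ be the subgroup of $T$ fixed by $W_P$, and set
\[
\cZ_P^\vee=B_-\bw_0^{-1}\cap U_+T^P\bw_PU_-\qand U_-^P=U_-\cap B_+\bw_P\bw_0B_+.
\]

\begin{df}\label{df:potential}
Write $z\in\cZ_P^\vee$ as $z=u_+t\bw_Pu_-$ with $u_+\in U_+$, $t\in T^P$ and $u_-\in U_-^P$. The \emph{potential} at $z$ is
\[
\pot(z)=\sum_{i=1}^ne_i^*(u_+^{-1})+\sum_{i=1}^nf_i^*(u_-).
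\]
\end{df}

Every $z$ has exactly one such factorization (\cite{PR18}, Proposition 5.1). For the points that concern us, this will also come out of the proof.

\section{Statement of the Laurent polynomial potential}\label{sec:statement}

Let $U_-^\circ$ be the set of products
\begin{equation}\label{eq:u}
u_-=y_{r_\ell}(a_\ell)\cdots y_{r_1}(a_1)\quad\text{with }a=(a_1,\ldots,a_\ell)\in(\C^*)^\ell,
\end{equation}
and let $\cZ_P^\circ=B_-\bw_0^{-1}\cap U_+T^P\bw_PU_-^\circ$. Let $w''\in W^P$ be the minimal representative of $w_Ps_kW_P$, and put $w'=w^P(w'')^{-1}$ and $\ell'=\ell(w')$.

\begin{df}\label{df:subexpressions}
A \emph{reduced subexpression} for an element $\sigma\in W$ of length $m$ is a sequence $1\le i_1<\cdots<i_m\le\ell$ such that $s_{r_{i_1}}\cdots s_{r_{i_m}}=\sigma$. We write $p_\sigma$ for the sum of the monomials $a_{i_1}\cdots a_{i_m}$ over all of these, and $\cI$ for the set of reduced subexpressions for $w'$.
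\end{df}

\begin{thm}[Spacek \cite{Spa19}, Theorem 5.7]\label{thm:main}
Let $X=G/P_k$ be cominuscule. The points of $\cZ_P^\circ$ correspond bijectively to the pairs $(a,t)\in(\C^*)^\ell\times T^P$ through the factorization $z=u_+t\bw_Pu_-$, with $u_+\in U_+$ and $u_-$ as in \eqref{eq:u}. Setting $q=\alpha_k(t)$, we have
\[
\pot(z)=\sum_{i=1}^{\ell}a_i+q\,\frac{p_{w'}}{p_{w^P}}
=\sum_{i=1}^{\ell}a_i+q\,\frac{\sum_{(i_j)\in\cI}a_{i_1}\cdots a_{i_{\ell'}}}{\prod_{i=1}^{\ell}a_i}.
\]
\end{thm}

\section{Proof of the Laurent polynomial expression}\label{sec:proof}

Let $V$ be the irreducible representation of the universal cover of $\dG$ with \emph{lowest} weight $-\omega$, and let $v$ be a lowest weight vector. The group $\dG$ acts on $\PP(V)$, and $B_-$ fixes the point $[v]$. The groups $U_\pm$ and the elements $\dw$ act on $V$ itself, as products of exponentials. We set
\[
v_w=\dw v\quad\text{for }w\in W.
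\]
For $i\neq k$, both $e_i$ and $f_i$ kill $v$, so $\ds_iv=v$. By \textbf{(ii)}, the vector $v_w$ therefore depends only on the coset $wW_P$. It has weight $-w\omega$, and different cosets give different weights.

We need two intermediate results, which are proved in the next section.

\begin{lem}\label{lem:radical}
We have $U_-^\circ\subset U_-^P$ and $\bw_PU_-^P\bw_0\subset NB_-$.
\end{lem}

\begin{lem}\label{lem:expansion}
For $u_-$ as in \eqref{eq:u} we have $u_-v_{w^P}=\sum_{w\in W^P}p_{w^Pw^{-1}}\,v_w$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_-\in U_-^P$ and $t\in T^P$. By Lemma \ref{lem:radical} we can write
\begin{equation}\label{eq:gb}
\bw_Pu_-\bw_0=gb\quad\text{with }g\in N\text{ and }b\in B_-.
\end{equation}
For $u_+\in U_+$ and $z=u_+t\bw_Pu_-$, we get $z\bw_0=(u_+tgt^{-1})\,tb$. As $U_+\cap B_-=\{1\}$, it follows that
\begin{equation}\label{eq:uplus}
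z\in B_-\bw_0^{-1}\quad\text{if and only if}\quad u_+^{-1}=tgt^{-1}.
\end{equation}
So each pair $(a,t)$ gives exactly one point of $\cZ_P^\circ$. Conversely, \eqref{eq:uplus} puts $u_+$ in $N$, which $\bw_P$ normalizes by \textbf{(i)}. Hence $\bw_P^{-1}z=(\bw_P^{-1}u_+\bw_P)\,t\,u_-$ is a factorization in $U_+TU_-$, and $z$ determines all three factors. In turn $u_-$ determines $a$: by \textbf{(iv)}, $a_\ell$ is the only scalar $d$ with $y_{r_\ell}(-d)u_-\in B_+s_{r_{\ell-1}}\cdots s_{r_1}B_+$, and we continue by induction. This proves the first statement.

Now let $u_-$ be as in \eqref{eq:u}. The $f_i^*$ are homomorphisms, so $\sum_if_i^*(u_-)=\sum_ia_i$. For $i\ne k$ the homomorphism $e_i^*$ vanishes on $N$, so \eqref{eq:uplus} gives
\[
\pot(z)=\sum_{i=1}^{\ell}a_i+qc,\quad\text{where }c=e_k^*(g).
\]

To find $c$, write \eqref{eq:gb} as $u_-\bw_0=\dw_Pgb$ and apply both sides to $[v]\in\PP(V)$:
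\begin{equation}\label{eq:point}
[u_-v_{w^P}]=[\dw_Pgv].
\end{equation}
Expand $g$ as a product of exponentials of positive root vectors. Since $\alpha_k$ is simple, we obtain $gv=v+c\,e_kv+\cdots$, where the dots stand for vectors of other weights. Moreover, $e_kv=\ds_kv$ by \textbf{(v)}. The element $\dw_P$ permutes the weight spaces and $\ell(w_Ps_k)=\ell(w_P)+1$, so
\[
\dw_Pgv=v_{w_P}+c\,v_{w_Ps_k}+\cdots=v+c\,v_{w''}+\cdots.
\]
By Lemma \ref{lem:expansion}, the coefficients of $v$ and $v_{w''}$ in $u_-v_{w^P}$ are $p_{w^P}=a_1\cdots a_\ell$ and $p_{w'}$. Therefore \eqref{eq:point} gives $c=p_{w'}/p_{w^P}$.
\end{proof}

\section{Proof of the intermediate results}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:radical}]
The word $s_{r_\ell}\cdots s_{r_1}$ is a reduced expression of $w_Pw_0$, so the first inclusion follows from \textbf{(iv)}. Writing the double coset of $w_Pw_0$ as $U_+\bw_P^{-1}\bw_0^{-1}B_+$, we find
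\[
\bw_PU_-^P\bw_0\subset(\bw_PU_+\bw_P^{-1})(\bw_0^{-1}B_+\bw_0)=(\bw_PU_+\bw_P^{-1})B_-.
\]
By \textbf{(iii)}, the group $\bw_PU_+\bw_P^{-1}$ is the product of the $U_\beta$ with $\beta\in w_P\Phi_+$, and we may put the positive roots first. Their factors lie in $N$ by \textbf{(i)}, and the remaining factors lie in $B_-$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
We claim that for $w\in W^P$ and $d\in\C$,
\begin{equation}\label{eq:rule}
y_i(d)\,v_w=\begin{cases}
v_w+d\,v_{s_iw}&\text{if }\ell(s_iw)<\ell(w),\\
v_w&\text{if }\ell(s_iw)>\ell(w).
\end{cases}
\end{equation}
Put $\beta=-w^{-1}\alpha_i$. Then $\dw^{-1}f_i\dw$ and $\dw^{-1}e_i\dw$ are root vectors for $\beta$ and $-\beta$, and negative root vectors kill $v$. In the second case $\beta$ is negative by \textbf{(i)}, so $f_iv_w=0$, as required. In the first case $\beta$ is positive, so $e_iv_w=0$. As $w\beta$ is negative, \textbf{(i)} shows that $\beta\notin\Phi_P$. By \eqref{eq:cominuscule}, $h_i$ thus acts on $v_w$ by $-(w\omega)(h_i)=\omega(h_\beta)=1$. Now \textbf{(v)} gives $y_i(d)v_w=v_w+d\,\bs_i\dw v$. Since $w$ has a reduced expression starting with $s_i$, we have $\bs_i\dw v=v_{s_iw}$, which proves the claim.

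In the first case $s_iw$ again lies in $W^P$, since a shorter element of $s_iwW_P$ would give an element of $wW_P$ shorter than $w$. We may therefore use \eqref{eq:rule} to apply $y_{r_1}(a_1),\ldots,y_{r_\ell}(a_\ell)$ to $v_{w^P}$ in turn. The result has one term
\[
a_{i_1}\cdots a_{i_m}\,v_w,\quad\text{where }w=s_{r_{i_m}}\cdots s_{r_{i_1}}w^P\in W^P,
\]
for each sequence $i_1<\cdots<i_m$ along which the length drops at every step. So a sequence contributes to $v_w$ exactly when $s_{r_{i_1}}\cdots s_{r_{i_m}}=w^Pw^{-1}$ and $m=\ell-\ell(w)$. By \eqref{eq:length}, these sequences are the reduced subexpressions for $w^Pw^{-1}$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Laurent polynomial potentials for some non-maximal parabolic subgroups}\label{sec:nonmaximal}

Let $P=\bigcap_{k\in K}P_k$ for a set $K$ of vertices. Put $W_P=\langle s_i\mid i\notin K\rangle$, and let $\Phi_P$ consist of the roots involving no $\alpha_k$ with $k\in K$. The definitions of $w_P$, $w^P$, $N$, $\cZ_P^\circ$, $\pot$ and $p_\sigma$ then make sense as before. For $k\in K$, let $w_k''$ be the minimal representative of $w_Ps_kW_{P_k}$, and put $w_k'=w^{P_k}(w_k'')^{-1}$.

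\begin{cor}\label{cor:nonmaximal}
Suppose that $G/P_k$ is cominuscule for every $k\in K$, as is always the case in type $A$. Then on $\cZ_P^\circ$ we have
\[
\pot(z)=\sum_{i=1}^{\ell}a_i+\sum_{k\in K}q_k\,\frac{p_{w_k'}}{p_{w^{P_k}}},\quad\text{where }q_k=\alpha_k(t),
\]
and each denominator is a monomial.
\end{cor}

\begin{proof}
Lemma \ref{lem:radical} and \eqref{eq:uplus} do not use the maximality of $P$, and they give $\pot(z)=\sum_ia_i+\sum_{k\in K}q_ke_k^*(g)$. Fix $k\in K$ and take the representation $V$ of $P_k$ from section \ref{sec:proof}. The proof of Lemma \ref{lem:expansion} is valid for any word $(r_1,\ldots,r_\ell)$, so the coefficients of $v$ and $v_{w_k''}$ in $u_-v_{w^{P_k}}$ are $p_{w^{P_k}}$ and $p_{w_k'}$. As in \eqref{eq:point}, this vector is a non-zero multiple of $\dw_Pgv$, which equals $v+e_k^*(g)v_{w_k''}+\cdots$ because $w_P\in W_{P_k}$. This gives the formula. It also shows that the polynomial $p_{w^{P_k}}$ has no zero on $(\C^*)^\ell$, so it is a monomial.
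\end{proof}

\begin{ex}
For the full flag variety of $\SL_3$, take $w^P=s_1s_2s_1$. Then $w^{P_1}=s_2s_1$ and $w_1'=s_2$, while $w^{P_2}=s_1s_2$ and $w_2'=s_1$. We obtain
\[
\pot(z)=a_1+a_2+a_3+\frac{q_1}{a_3}+q_2\,\frac{a_1+a_3}{a_1a_2},
\]
after cancelling $a_2$ in the first quantum term.
\end{ex}

\end{document}
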